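\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\title[Halphen pencils and their degenerations]{Stability of Halphen pencils and of their degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

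\begin{document}

\begin{abstract}
We determine the GIT stability of every pencil of plane sextics that is a limit of Halphen pencils of index two. The boundary of the resulting compactification consists of four divisors and two isolated points, and its strictly semistable locus consists of a rational curve and ten points. We also determine the stability of Halphen pencils of every index in every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper describes the compactification that geometric invariant theory (GIT) provides for the space of Halphen pencils of index two. A \emph{Halphen surface of index $m$} is a smooth rational surface $X$ on which $|-mK_X|$ is a pencil defining a relatively minimal genus one fibration. The image of this pencil under a birational morphism $X\to\PP^2$ is a \emph{Halphen pencil of index $m$}. Its members have degree $3m$, and one of them is an $m$-fold cubic \cite[Chapter V, \S6]{CD}. Stability always refers to the action of $SL(3)$ and the Pl\"ucker embedding.

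Over $\CC$, the stability of Halphen pencils was determined by Miranda \cite{Mir} for $m=1$, by Zanardini \cite[Theorems 1.1--1.3]{Z1} for $m=2$, and by Hattori and Zanardini \cite{HZ} for all $m$. The stated motivation in index two was to construct a compact moduli space \cite[\S1]{Z2}. For this one needs the semistable points of the \emph{closure} $\Hbar$ of the set of Halphen pencils of index two in the Grassmannian of pencils of sextics. The numerical criteria of \cite{Z1,HZ} apply to any given pencil, but they do not say which pencils occur as limits. Other compactifications, of spaces of surfaces rather than pencils, are studied in \cite{MZ,LL}.

We extend the main theorems of \cite{Z1} to all of $\Hbar$ and list the points of the quotient $\Mbar=\Hbar/\!/SL(3)$. The statements use two definitions.

First, let $J$ be a rational elliptic surface with a section, and let $D$ be a reduced singular fiber. Blow up a singular point of $D$, replace $D$ by its total transform minus twice the exceptional curve, and repeat until the curve is smooth. This is the \emph{canonical resolution} $\rho:X\to J$; call the final curve $\Delta$. For every fiber $F$ of $X$ we have $\Delta+F\in|-2K_X|$. So any birational morphism $\pi:X\to\PP^2$ gives a pencil of sextics $\pi_*(\Delta+|F|)$, which we say is of \emph{Jacobian type}. The surfaces $X$ appear in the work of Dolgachev and Zhang on Coble surfaces \cite[2.4]{DZ}.

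Second, a plane curve of degree $3m$ is \emph{conical} if it has the form $mQ+G$, where $Q$ is a smooth conic and $G$ is not an $m$-fold line. A fiber is conical if the corresponding member of the pencil is.

In Theorems \ref{m1}--\ref{m3} the ground field is $\CC$. We call a curve \emph{simple} if it is reduced and has only ADE singularities.

\begin{thm}\label{m1}
The pencils in $\Hbar$ whose general member is simple are exactly the Halphen pencils of index two and the pencils of Jacobian type. Such a pencil is
\begin{enumerate}[(i)]
\item unstable if and only if it has a non-conical fiber of type $II^*$, or it is of Jacobian type with $D$ of type $IV$;
\item not stable if and only if it has a non-conical fiber of type $II^*$ or $III^*$, or it is of Jacobian type with $D$ of type $III$ or $IV$.
\end{enumerate}
\end{thm}

Suppose the general member of a pencil $\cP$ of sextics has a multiple line $x=0$, or a point of multiplicity at least four at $(0:0:1)$, or consecutive triple points at $(0:0:1)$ with tangent $x=0$. Give $(x,y,z)$ the weights $(1,0,0)$, $(1,1,0)$ or $(2,1,0)$ respectively. The lowest weight parts of the members of $\cP$ then span a pencil, which we call an \emph{initial pencil} of $\cP$.

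\begin{thm}\label{m2}
Let $\cP\in\Hbar$ be a pencil whose general member is not simple.
\begin{enumerate}[(i)]
\item If $\cP$ has no initial pencil, then it is stable, and it is projectively equivalent to one of
\begin{align*}
\cS_s&=(xz-y^2)^2\,\langle y^2,\ sxz+y(x+z)\rangle\qquad(s\in\CC),\\
\cK_1&=(x^2+y^2+z^2)^2\,\langle x^2,\ y^2\rangle.
\end{align*}
\item If $\cP$ has an initial pencil $\cP_0$, then it is not stable. It is semistable if and only if $\cP_0$ is projectively equivalent to one of
\begin{align*}
\cR_{r,s}&=Q_r\,\langle y^2Q_r,\ Q_r^2+sy^4\rangle\qquad\big(Q_r=xz-ry^2,\ (r,s)\neq(0,0)\big),\\
\cT&=xyz^2\,\langle xy,\ x^2+y^2\rangle,\\
\cK_2&=z^2\,\langle x^2y^2,\ x^4+y^4\rangle.
\end{align*}
\end{enumerate}
All the displayed pencils belong to $\Hbar$.
\end{thm}

\begin{thm}\label{m3}
The projective variety $\Mbar$ is irreducible of dimension nine.
\begin{enumerate}[(i)]
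\item The complement of the locus of stable Halphen pencils is the union of four irreducible divisors and the two isolated points $\cK_1,\cK_2$. The general points of the divisors are pencils of Jacobian type with fixed part of degree $0$, $1$, $2$ and $3$.
\item The strictly semistable locus is the disjoint union of the complete rational curve formed by the $\cR_{r,s}$ and ten points: $\cT$, $\cK_2$, and the eight pencils of Table \ref{eight}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Weights & $C$ & $B$ & Singularities of $C^2+B$\\
\hline
$(1,0)$ & $yz(y+z)$ & $x^4yz$ & $2A_7+A_3+A_1$\\
$(1,1)$ & $xz^2$ & $y^3(x+y)^3$ & $2E_6+A_5$\\
$(1,1)$ & $xz^2$ & $xy^3(x+y)^2$ & $E_6+A_9+A_3$\\
$(2,1)$ & $z(xz+y^2)$ & $x^3y^2z$ & $D_5+A_7+A_5$\\
$(2,1)$ & $z(xz+y^2)$ & $x^2y^2(xz+y^2)$ & $D_5+A_{11}+A_1$\\
$(2,1)$ & $z(xz+y^2)$ & $x^3z(xz+y^2)$ & $A_{11}+A_5+A_3$\\
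$(3,1)$ & $xz^2+y^3$ & $x^3yz^2$ & $D_7+A_9$\\
$(3,1)$ & $xz^2+y^3$ & $x^2y(xz^2+y^3)$ & $D_5+A_{13}$\\
\hline
\end{tabular}
\medskip
\caption{The strictly polystable pencils $\langle C^2,B\rangle$ of Jacobian type}
\label{eight}
\end{table}

The proof of Theorem \ref{m1} does not use the lists of examples in \cite{Z2}, and for Halphen pencils it works in any index and characteristic. Quasi-elliptic fibrations and additive multiple fibers are allowed.

\begin{thm}\label{m4}
A Halphen pencil of index $m\geq1$ over an algebraically closed field is stable (resp.\ semistable) if and only if every component of every non-conical fiber has multiplicity $<2m$ (resp.\ $\leq 2m$) in that fiber.
\end{thm}

Over $\CC$ this is a reformulation of \cite{Mir,Z1,HZ}; in \cite{HZ} the exceptional stable pencils are given by examples. In characteristic $p$ the outcome is different. Complex Halphen pencils of index $m>3$ are always stable \cite{HZ}, whereas unstable ones of index $p$ exist for every $p$ (Corollary \ref{charp}). We do not describe the limits of Halphen pencils when $m\geq3$ or in positive characteristic.

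The comparison of Hilbert--Mumford weights with log discrepancies on the elliptic surface comes from \cite{HZ}, and the division of non-simple sextics into cases follows Shah \cite{Shah}. The main new tool is Lemma \ref{key}. It restricts the possible limits by means of the Galois action on the skeleton of a degenerating genus one curve.

\subsection*{Organization}
Section \ref{sc} states the numerical criterion in terms of valuations. Section \ref{hal} proves Theorem \ref{m4} and the stability assertions of Theorem \ref{m1}. Section \ref{gd} identifies the limits with simple general member, and Section \ref{rest} treats the others. Theorem \ref{m3} is proved in Section \ref{quot}.

\section{The stability criterion in terms of valuations}\label{sc}

In this section the ground field is algebraically closed of any characteristic. We use the same letter for a plane curve and for its equation.

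Choose coordinates $x,y,z$ and coprime integers $a\geq b\geq0$. For a form $G$, let $v(G)$ be the least value of $ai+bj$ over the monomials $x^iy^jz^l$ of $G$. Then $v=\ord_E$ for a prime divisor $E$ over $\PP^2$, with log discrepancy $A(v)=a+b$. We say that $v$ and $E$ are \emph{linear}, with weights $(a,b)$. For a smooth conic $Q$ we have
\begin{equation}\label{conic}
v(Q)\leq\min(a,2b),
\end{equation}
because $Q$ is neither singular at $(0:0:1)$ nor divisible by $x$.

A pencil $\cP$ has two generators whose lowest weight parts are independent. These parts span a pencil $\init_v\cP$, the limit of $\cP$ under the one-parameter subgroup $\lambda_v$ attached to the weights. Their weights $v^-(\cP)\leq v^+(\cP)$ are the least and greatest values of $v$ on $\cP$, and their sum is the least weight of a nonzero Pl\"ucker coordinate. The Hilbert--Mumford criterion therefore reads as follows (cf.\ \cite[\S\S2--3]{HZ}).

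\begin{prop}\label{hm}
A pencil $\cP$ of curves of degree $3m$ is stable (resp.\ semistable) if and only if, for every linear $v$,
\[
v^-(\cP)+v^+(\cP)<2mA(v)\qquad(\text{resp. }\leq).
\]
If equality holds for some $v$, then $\cP$ is semistable if and only if $\init_v\cP$ is.
\end{prop}

The last assertion holds because, in the case of equality, the Pl\"ucker vector of $\init_v\cP$ lies in the orbit closure of that of $\cP$. Over $\CC$ we will also use Luna's criterion \cite{Luna}: a Pl\"ucker vector fixed by $\lambda_v$ has closed $SL(3)$-orbit, that is, the pencil is \emph{polystable}, if and only if its orbit under the centralizer of $\lambda_v$ is closed.

The next lemma produces linear divisors. Part (ii) is the observation, used in \cite[\S4]{Z2}, that exceptional components of a fiber form chains.

\begin{lemma}\label{linear}
Let $\pi:X\to\PP^2$ be a birational morphism from a smooth projective surface.
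\begin{enumerate}[(i)]
\item Let $E$ be an exceptional curve meeting the strict transform of a smooth plane curve $N$. If $N$ is a line, then $E$ is linear. For any $N$, if $E$ is linear then its weights are $(k,1)$ for some $k$.
\item The map $\pi$ cannot contract a $D_4$-configuration of $(-2)$-curves.
\item A non-reduced divisor $Z\in|-K_X|$ has a multiple component that is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve $E$ arises from the last of $k\geq1$ successive blow-ups along $N$. So $\ord_E$ is the monomial valuation with weights $(k,1)$ in local coordinates whose first member defines $N$. It has log discrepancy $k+1$ and value $1$ on the maximal ideal. Both claims follow.

(ii) In the standard basis of $\operatorname{Pic}X$, contracted $(-2)$-curves have classes $e_i-e_j$. A root system of type $A$ does not contain $D_4$.

(iii) Put $C=\pi_*Z$. If this cubic is non-reduced, take its multiple line. Otherwise recover $Z$ from $C$ one blow-up at a time. A center of multiplicity $\mu$ contributes its exceptional curve with multiplicity $\mu-1$. Smooth points and nodes never lead to a multiple component. A cusp becomes a tacnode, a tacnode becomes an ordinary triple point, and an ordinary triple point produces a double component. According as $C$ has a cusp, a tacnode or a triple point, this component is linear with weights $(3,2)$, $(2,1)$ or $(1,1)$. In the first two cases $x=0$ is the tangent line.
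\end{proof}

\section{Stability of Halphen pencils and of pencils of Jacobian type}\label{hal}

Let $\cP=\pi_*(\Delta+|F|)$ be either a complex pencil of Jacobian type, with $m=2$, or a Halphen pencil of index $m$ in any characteristic, with $X=J$ and $\Delta=D=0$. For a divisorial valuation $v$ put
\[
\alpha(v)=A_X(v)-\tfrac1m v(\Delta)=A_J(v)-\tfrac1m v(D),
\]
where $A_X$ and $A_J$ denote log discrepancies. If $B=\pi_*(\Delta+F)$, then $K_X+\frac1m(\Delta+F)=\pi^*(K_{\PP^2}+\frac1mB)$. Hence
\begin{equation}\label{crepant}
v(B)=mA(v)-m\alpha(v)+v(F).
\end{equation}
At most one fiber has $v(F)>0$, so for linear $v$
\begin{equation}\label{weight}
v^-(\cP)+v^+(\cP)-2mA(v)=\max_F v(F)-2m\alpha(v).
\end{equation}
Call $v$ \emph{critical} for $F$ if $v(F)\geq2m\alpha(v)$, and \emph{destabilizing} if the inequality is strict. Thus $\cP$ is not stable (resp.\ unstable) exactly when some fiber has a linear critical (resp.\ destabilizing) valuation.

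\subsection{Sufficient conditions for (semi)stability}
Let $n(F)$ be the largest multiplicity of a component of $F$. A reduced Kodaira curve $F'\subset J$ satisfies
\begin{equation}\label{lct}
v(F')\leq c\,A_J(v),\qquad c=1,\ \tfrac65,\ \tfrac43,\ \tfrac32\quad\text{for the types } I_n,\ II,\ III,\ IV.
\end{equation}
This follows from the usual embedded resolutions, which do not depend on the characteristic. In particular $\alpha(v)>0$.

\begin{lemma}\label{suff}
Let $F$ be a fiber not lying over $D$. If $n(F)<2m$, then $F$ has no critical valuation. If $n(F)=2m$, it has no destabilizing valuation; if moreover it is of type $III^*$ or $II^*$, its only critical valuation is the order along its trivalent component.
\end{lemma}

\begin{proof}
For $v$ centered on $F$ we have $\alpha(v)=A_J(v)$. If $F$ is a reduced Kodaira curve, or $m$ times one, apply \eqref{lct}. Otherwise $F_{\rm red}$ has simple normal crossings, so $v(F)\leq n(F)v(F_{\rm red})\leq n(F)A_J(v)$. If a single component has multiplicity $n(F)$, equality holds throughout only for the order along that component.
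\end{proof}

\subsection{The fiber of the multiple cubic}

\begin{prop}\label{multiple}
Let $\cP$ be a Halphen pencil, and let $F=mZ$ be a fiber with $Z\in|-K_X|$ non-reduced. Then $F$ has a linear component of multiplicity $n(F)$.
\end{prop}

\begin{proof}
If $Z$ has type $I_n^*$, use Lemma \ref{linear}(iii). In the types $IV^*,III^*,II^*$, the trivalent component $R$ has the largest multiplicity, and $R$ and its three neighbors are multiple components of $Z$. By Lemma \ref{linear}(ii) one of these four curves is not contracted. Its image is a line, since $\pi_*Z$ is a cubic. So $R$ is a line, or it is linear by Lemma \ref{linear}(i).
\end{proof}

\begin{prop}\label{marked}
Let $\cP$ be of Jacobian type and let $F=\rho^*D$. If $D$ has type $I_n$ or $II$, then $F$ has no critical valuation. If $D$ has type $III$, then $F$ has a linear critical valuation and no destabilizing one. If $D$ has type $IV$, then $F$ has a linear destabilizing valuation.
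\end{prop}

\begin{proof}
Here $v(F)-4\alpha(v)=3v(D)-4A_J(v)$, so the non-existence claims follow from \eqref{lct}. For the others consider $Z=\Delta+K_{X/J}\in|-K_X|$. Write $D_i$ for the strict transforms of the components of $D$.

In type $III$ there are two blow-ups, and $Z=D_1+D_2+E_1+2E_2$. By Lemma \ref{linear}(iii), $E_2$ is linear. It has $A_J=3$ and $v(D)=4$, so it is critical.

In type $IV$ we have $Z=D_1+D_2+D_3+2E_0+2(E_1+E_2+E_3)$. Here $E_0$ comes from the triple point, and $E_1,E_2,E_3$ are disjoint $(-1)$-curves meeting $E_0$. The curve $E_0$ has $A_J=2$ and $v(D)=3$, so it is destabilizing. If $\pi$ does not contract some $E_i$ with $i\geq1$, then that curve is the multiple line of $\pi_*Z$, and $E_0$ is linear by Lemma \ref{linear}(i). Otherwise $\pi$ factors through the contraction of $E_1,E_2,E_3$. After this contraction $E_0$ is the only multiple component, so it is linear by Lemma \ref{linear}(iii).
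\end{proof}

\subsection{Fibers of type $II^*$ and $III^*$}
It remains to treat, for $m\geq2$, a non-multiple fiber $F$ that does not lie over $D$ and has $n(F)\geq2m$. Then $(m,F)$ is $(2,III^*)$, $(2,II^*)$ or $(3,II^*)$. Let $R$ be the trivalent component, which has multiplicity $n(F)$, and let $B$ be the member of $\cP$ given by $F$.

\begin{prop}\label{heavy}
If $B$ is not conical, then $R$ is linear, with weights $(1,0)$ or $(k,1)$. If $B$ is conical, then $F$ has no linear critical valuation.
\end{prop}

\begin{proof}
The curve $B$ is not an $m$-fold cubic, because $\cP$ already contains one and the general fiber is integral. If $R$ is not contracted, its image is a line. Otherwise, by Lemma \ref{linear}(ii), some neighbor $N$ of $R$ is not contracted. Its multiplicity is at least $m$, so its image is a line or a conic, and in the second case $B$ is conical. Lemma \ref{linear}(i) now gives the first claim. It also shows that whenever $R$ is linear, its weights are $(1,0)$ or $(k,1)$.

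Let $B=mQ+G$ be conical. It contains no line with multiplicity $\geq2m$, so $R$ is contracted. Suppose $v=\ord_R$ is linear with weights $(k,1)$. Then \eqref{crepant} gives $v(B)=mk+n(F)\geq mk+2m$. But $G$ is not $x^m$, so \eqref{conic} gives
\[
v(B)\leq m\min(k,2)+(m-1)k+1<mk+2m.
\]
Hence $R$ is not linear. If $n(F)=2m$, Lemma \ref{suff} finishes the proof.

In the remaining case $(2,II^*)$, the curve $N$ must be a conic of multiplicity at least three, so $B=3Q$. By \eqref{conic}, $v(B)\leq2A(v)$ for every linear $v$. By \eqref{crepant}, a critical valuation has $v(B)\geq2A(v)+2\alpha(v)>2A(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m4} and of Theorem \ref{m1}(i), (ii)]
In a fiber not lying over $D$, a component of multiplicity $n$ is critical if $n\geq2m$ and destabilizing if $n>2m$. An $m$-fold cubic is never conical, and for $m=1$ every fiber is anticanonical. The assertions follow from \eqref{weight}, Lemma \ref{suff} and Propositions \ref{multiple}--\ref{heavy}.
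\end{proof}

\subsection{Positive characteristic}
Additive multiple fibers on rational surfaces were studied by Harbourne and Lang \cite{HL}. They account for the following consequence of Theorem \ref{m4}.

\begin{cor}\label{charp}
For $m\geq3$, an unstable Halphen pencil of index $m$ exists if and only if $m$ is the characteristic of the ground field. If $m\geq4$ is not the characteristic, every Halphen pencil of index $m$ is stable.
\end{cor}

\begin{proof}
Let $mZ$ be the multiple fiber. The bundle $\cO_Z(Z)\in\operatorname{Pic}^0Z$ has order $m$, and $\operatorname{Pic}^0Z\simeq\mathbb G_a$ unless $Z$ has type $I_n$. So $Z$ is reduced unless $m$ is the characteristic. The other fibers have $n(F)\leq6$. It remains to give an unstable example in characteristic $m=p$.

The pencil spanned by a smooth cubic and a triple flex tangent has nine successive base points, and the triple line gives a fiber of type $II^*$. Blow up the first eight base points and then a general point of the last exceptional curve. On the resulting surface $X$, the system $|-K_X|$ consists of a single curve $Z$, of type $II^*$. Since $H^1(\cO_X)=0$, the bundle $\cO_Z(Z)$ is nontrivial, so it has order $p$. Thus $\cO_Z(iZ)$ has no cohomology for $0<i<p$. The restriction sequences show that $h^0(iZ)=1$ for $i<p$ and that $|pZ|$ is a base point free pencil. So $X$ is a Halphen surface of index $p$, and $n(pZ)=6p>2p$.
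\end{proof}

\section{A geometric description of the limits with simple members}\label{gd}

From now on $m=2$ and the ground field is $\CC$. The \emph{genus} of a reduced curve means the sum of the geometric genera of its components.

\begin{defi}
A pencil of sextics is \textbf{admissible} if it contains a double cubic and its general member is simple of genus at most one.
\end{defi}

\begin{lemma}\label{fixed}
Suppose a pencil on a smooth projective surface contains a divisor $2Z$ and has reduced general member. Then the singular points of the general member are singular points of every member.
\end{lemma}

\begin{proof}
The fixed part $\Phi$ is reduced, so it is contained in the member $2Z-\Phi$ of the moving pencil. A general moving curve therefore meets $\Phi$ only at base points of the moving pencil. By Bertini's theorem, the singular points of the general member lie in a fixed finite set. Being singular at a given point is a linear condition.
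\end{proof}

\begin{prop}\label{structure}
A pencil is admissible if and only if it is a Halphen pencil of index two or of Jacobian type. The second case occurs exactly when the general member is reducible or has a triple point.
\end{prop}

\begin{proof}
Consider a pencil of either kind. If $F$ is a smooth fiber, \eqref{crepant} gives $v(B)<2A(v)$ for all divisorial $v$. This excludes multiple components, points of multiplicity at least four and consecutive triple points, so $B$ is simple. Its genus is one. In Jacobian type, the double cubic is the image of $\Delta+\rho^*D=2(\Delta+K_{X/J})$.

Conversely, let $\cP$ be admissible. Apply the canonical resolution to a general member. It keeps the curve simple and ends with a smooth curve \cite[III.7]{BHPV}. By Lemma \ref{fixed}, at each step we can subtract twice the exceptional curve from every member, and the new pencil again contains a double curve. We obtain $\pi:X\to\PP^2$ and a pencil in $|-2K_X|$ whose general member $\Delta+F$ is smooth, where $\Delta$ is the fixed part.

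By adjunction, a component of $\Delta+F$ of genus $g$ has self-intersection $4(g-1)$. Moving components therefore have $g\geq1$. The genus bound forces $F$ to be irreducible of genus one with $F^2=0$, and $\Delta$ to be a union of rational $(-4)$-curves disjoint from $F$. So $|F|$ is a genus one fibration.

Let $\rho:X\to J$ be its relatively minimal model, a Halphen surface of some index $m'$, and put $D=\rho_*\Delta$. Since $2K_X+\Delta\sim-F$, we have
\[
2K_X+\Delta=\rho^*(2K_J+D),\qquad D\sim-(2-m')K_J.
\]
If $D=0$, these give $X=J$, $\Delta=0$ and $m'=2$. Otherwise $m'=1$ and $D$ is a reduced fiber with rational components. As $\Delta$ is effective and smooth, the first equality says that $\rho$ is the canonical resolution of $D$.

Finally, $\Delta\neq0$ exactly when $\cP$ has a fixed component or a triple point was blown up.
\end{proof}

For $d\geq3$, let $V_d$ be the closure of the set of plane curves $\varphi_*\Gamma$, where $\Gamma$ is smooth of genus one and $\varphi:\Gamma\to\PP^2$ has $\deg\varphi^*\cO(1)=d$. This Severi variety is irreducible of dimension $3d$, and its general member is irreducible and nodal. By stable reduction, its reduced members have genus at most one.

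If $N$ is a rational curve of degree $e$, then $V_d+N\subset V_{d+e}$. Indeed, glue the normalization of $N$ to $\Gamma$ at two points with the same image. On the resulting nodal curve the pullback of $\cO(1)$ has no $H^1$, so the map extends to a smoothing. Consequently the set $U$ of simple sextics of genus exactly one is a dense subset of $V_6$.

\begin{prop}\label{severi}
Every $B\in U$ lies in a unique admissible pencil $\Psi(B)$. The admissible pencils are exactly the pencils in $\Hbar$ with simple general member. The variety $\Hbar$ is irreducible of dimension $17$.
\end{prop}

\begin{proof}
Every pencil in $\Hbar$ contains a double cubic, and its members lie in $V_6$. Simplicity is an open condition, so such a pencil is admissible as soon as one member is simple.

Let $B$ be an irreducible sextic with nine nodes, and let $C$ be a cubic through the nodes. Then $\langle C^2,B\rangle$ is admissible, and it is a Halphen pencil by Proposition \ref{structure}. Since $\Hbar$ is complete, every curve in $V_6$ lies in some pencil of $\Hbar$. In particular each $B\in U$ lies in an admissible pencil that belongs to $\Hbar$.

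For uniqueness, let $B=\pi_*(\Delta+F)\in U$ be a member of any admissible pencil. The fiber $F$ contains a curve of geometric genus one with multiplicity one, so it is smooth and disjoint from $\Delta$. Hence $\pi$ is the canonical resolution of $B$. Each component of $\Delta$ has negative intersection with $-2K_X$, so $|-2K_X|=\Delta+|F|$. Thus $B$ determines the pencil.

Every admissible pencil meets $U$, so it belongs to $\Hbar$. The projection of $\{(B,\cP)\in U\times\Hbar: B\in\cP\}$ to $U$ is proper and bijective. Its projection to $\Hbar$ is dominant, with one-dimensional nonempty fibers. This gives the last claim.
\end{proof}

Propositions \ref{structure} and \ref{severi} complete the proof of Theorem \ref{m1}.

\subsection{The four divisors}
Let $U_0\subset U$ consist of the irreducible curves with a triple point. For $e=1,2,3$, let $U_e\subset U$ consist of the curves with a rational component of degree $e$. These are among the divisors on the Severi variety considered by Diaz and Harris \cite{DH}. Let $\cD_e\subset\Hbar$ be the closure of $\Psi(U_e)$.

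\begin{prop}\label{divisors}
The $\cD_e$ are four distinct irreducible divisors in $\Hbar$. Their union contains every pencil of Jacobian type and no Halphen pencil. A general pencil of $\cD_e$ is stable and has fixed part of degree $e$.
\end{prop}

\begin{proof}
For $e\geq1$, the set $U_e$ is dense in the irreducible family of sums of a curve in $V_{6-e}$ and a rational curve of degree $e$. Its dimension is $3(6-e)+(3e-1)=17$.

A curve in $U_0$ is given by a genus one curve with a line bundle $L$ of degree six, an effective divisor $T$ of degree three, a point of $\PP^2$, two sections of $L(-T)$ and one section of $L$, the sections being taken up to a common scalar. These data form an irreducible family of dimension $1+3+2+(3+3+6-1)=17$. An open subset of it maps onto $U_0$ with finite fibers, and it is nonempty by the second row of Table \ref{eight}.

So each $\cD_e$ is irreducible of dimension $16$. The fixed part of $\Psi(B)$ is the union of the rational components of $B$, which distinguishes the four divisors. A rational component of a curve in $U$ has degree at most three, so the $\cD_e$ contain all pencils of Jacobian type. Every member of a pencil in $\cD_e$ is non-integral or has a point of multiplicity at least three, as these conditions are closed. This excludes Halphen pencils.

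A given surface $J$ yields only countably many orbits of pencils, since $\pi$ is determined up to $PGL(3)$ by the class $\pi^*\cO(1)$. A $16$-dimensional family of pencils of Jacobian type therefore dominates the $8$-dimensional moduli space of the surfaces $J$. A general $J$ has only singular fibers of type $I_1$, so the pencil is stable by Theorem \ref{m1}.
\end{proof}

For $e\geq1$ a general curve of $U_e$ has equation $NG$, with $N$ rational of degree $e$ and $G$ nodal of genus one. Let $H$ be the curve of degree $3-e$ through the nodes of $G$. The pencil $N\langle NH^2,G\rangle$ is admissible, so it equals $\Psi(NG)$. Specializing within irreducible families, we obtain:
\begin{equation}\label{special}
\begin{split}
&Q\langle QL^2,G\rangle\in\cD_2\quad\text{for a conic $Q$, a line $L$ and a quartic $G$}\\
&\hspace{3.3cm}\text{singular at two distinct points of $L$;}\\
&N\langle N,G\rangle\in\cD_3\quad\text{for cubics $N,G$ with $N$ singular.}
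\end{split}
\end{equation}

\section{Stability of the remaining limits}\label{rest}

\subsection{A necessary condition for being a limit}
Given a pencil $\langle C^2,B\rangle$, put
\[
f=\frac{B}{C^2},\qquad \Omega=\frac{\Omega_0}{C},\qquad \Omega_0=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy.
\]
A prime divisor $E$ over $\PP^2$ is \emph{horizontal} if $f$ restricts to a nonconstant function on it. The horizontal divisors are the closed points of the smooth projective curve $\Gamma_0$ over $\CC(f)$ with function field $\CC(\PP^2)$. This curve may be geometrically disconnected. The order at $E$ of the $1$-form $\Omega/df$ on $\Gamma_0$ is $\ord_E\Omega$.

\begin{lemma}\label{key}
Every $\cP\in\Hbar$ can be written as $\langle C^2,B\rangle$ so that every horizontal divisor $E$ satisfies:
\begin{enumerate}[(i)]
\item $\ord_E\Omega\leq0$;
\item if $\ord_E\Omega=-1$, then $\CC(E)/\CC(f)$ is Galois, with group a subgroup of $(\ZZ/2)^2$.
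\end{enumerate}
If $\cP$ lies in some $\cD_e$, we can also arrange that the extensions in (ii) have degree at most two.
\end{lemma}

\begin{proof}
Let $K=\CC((t))$. Choose forms $\tilde C,\tilde B$ over $\CC[[t]]$ whose reductions $C,B$ satisfy $\cP=\langle C^2,B\rangle$, and such that $\langle\tilde C^2,\tilde B\rangle$ is a Halphen pencil over $\overline K$. If $\cP\in\cD_e$, choose it of Jacobian type instead. Define $\tilde f$ and $\tilde\Omega$ as above.

The field $K(\PP^2)$ is the function field of a genus one curve $\Gamma$ over $K(\tilde f)$. After a finite extension of $K$, a $(-1)$-curve gives an effective divisor $\Theta$ of degree two on $\Gamma$. In Jacobian type a section gives such a divisor of degree one. The divisor of $\tilde\Omega$ on $X$ is supported in a fiber, so $\eta=\tilde\Omega/d\tilde f$ is a nowhere vanishing regular form on $\Gamma$.

Since $f$ is nonconstant, the $t$-adic valuation of $K(\PP^2)$ restricts to the Gauss valuation of $K(\tilde f)$. Both have uniformizer $t$, and their residue fields are $\CC(\PP^2)\supset\CC(f)$. Let $\mathbb F$ be the completion of $K(\tilde f)$, and let $\Gamma^{\rm an}$ be the Berkovich curve of $\Gamma$ over the completed algebraic closure of $\mathbb F$. The ramification index is one and the residue characteristic is zero. Hence the geometric components of $\Gamma_0$ are the residue curves of the points $\xi\in\Gamma^{\rm an}$ above the $t$-adic valuation. The geometric points of $\Gamma_0$ correspond, Galois equivariantly, to the tangent directions at these points. The reduction of $\eta$ is $\Omega/df$.

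The curve $\Gamma^{\rm an}$ either has good reduction or is a Tate curve. Its skeleton $\Sigma$ is accordingly a point or a circle, and the complement of $\Sigma$ is a disjoint union of open discs \cite[Chapter 4]{Ber}. There are three possibilities for $\xi$.
\begin{enumerate}[(a)]
\item It lies in one of the discs. There $\eta$ is a unit times $dw$, for a coordinate $w$. Its reduction at $\xi$ has one double pole and no other zero or pole.
\item It is the point of good reduction. The reduction of $\eta$ has no zero or pole.
\item It lies on the circle. In the Tate coordinate, $\eta$ is a constant multiple of $dw/w$. Its reduction has no zero, and its poles are simple and are the two directions along $\Sigma$.
\end{enumerate}
This proves (i). It also shows that the geometric points of a divisor $E$ as in (ii) are directions along the circle $\Sigma$.

The Galois group of $\mathbb F$ acts on $\Sigma$ by isometries and preserves the image of the support of $\Theta$ under the retraction onto $\Sigma$. The isometries of a circle fixing a point form a group of order two. Those preserving a set of two points form a subgroup of $(\ZZ/2)^2$. So the Galois group of $\CC(f)$ acts on the geometric points of $E$ through a quotient of such a group. A transitive abelian permutation group is regular, and the remaining claims follow.
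\end{proof}

\subsection{Pencils without an initial pencil}

\begin{prop}\label{noinitial}
Let $\cP\in\Hbar$ have non-simple general member and no initial pencil. Then $\cP$ is equivalent to $\cK_1$ or to some $\cS_s$.
\end{prop}

\begin{proof}
Suppose first that the general member is reduced. It has a point of multiplicity at least four or consecutive triple points, and the point is fixed by Lemma \ref{fixed}. In the second case the tangent is fixed too, because the general member of a pencil of binary cubics is not a cube. So $\cP$ has an initial pencil, contrary to assumption.

The fixed part therefore has a multiple component, which is not a line. It is a smooth conic $Q$. The cubic of Lemma \ref{key} is then $C=QL$ for a line $L$, and $\cP=Q^2\langle L^2,G\rangle$. On the affine plane $\PP^2\setminus L$, with coordinates $u,w$, we have $\Omega=du\wedge dw/Q(u,w)$. After affine changes of source and target, $f$ is one of $uw$, $w-u^2$, $u$ or $u^2$.

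\emph{Case $f=uw$.} On the curve $f=c$ we have $\Omega/df=\pm du/(uQ(u,c/u))$. By Lemma \ref{key}(i) this does not vanish at $u=0$ or $u=\infty$, so $Q$ contains neither $w^2$ nor $u^2$. After translating and rescaling, $Q=uw-1$ and $f=uw+\beta u+\gamma w$. Put $u=x/y$ and $w=z/y$. If $\gamma=0$, the general member has consecutive triple points at $(0:0:1)$, and symmetrically if $\beta=0$. So $\beta\gamma\neq0$, and rescaling gives $\cS_s$ with $s\neq0$.

\emph{Case $f=w-u^2$.} Now $\Omega/df=\pm du/Q(u,u^2+c)$. This does not vanish at infinity, so $Q$ contains neither $w^2$ nor $uw$. Put $u=y/x$ and $w=z/x$. Then $Q,L^2,G\in\langle x^2,xy,xz,y^2\rangle$. All members of $\cP$ have weight at least six for the weights $(2,1,0)$, so $\cP$ has an initial pencil.

In the last two cases, let $o$ be the point at infinity of the line $u=0$. If $o\in Q$, the general member has a quadruple point there. So $o\notin Q$, and we can write $Q=w^2-h(u)$, where $h$ is square-free of degree one or two.

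\emph{Case $f=u$.} If $\deg h=1$, then $L$ is tangent to $Q$, and the fixed part $Q^2L$ has consecutive triple points. So $\deg h=2$. This determines $\cP$ up to equivalence, and it is $\cS_0$.

\emph{Case $f=u^2$.} The conic $Q$ is horizontal, and $\Omega$ has a simple pole along it. By Lemma \ref{key}(ii), $\CC(u,\sqrt h)/\CC(u^2)$ is Galois with group $(\ZZ/2)^2$. The set of roots of $h$ is thus invariant under $u\mapsto-u$. The choice $h=u$ gives a cyclic group, so after rescaling $h=u^2-1$. This is $\cK_1$.
\end{proof}

\begin{prop}\label{stable}
The pencils $\cS_s$ and $\cK_1$ are stable.
\end{prop}

\begin{proof}
Write the pencil as $Q^2\cP'$. Let $v$ be linear with weights $(a,b)$, in arbitrary coordinates, and put $\omega=v^-(\cP')+v^+(\cP')$. We must show that $4v(Q)+\omega<4(a+b)$. If $v(Q)=0$, this follows from $\omega\leq3a+b$. So assume that $b>0$ and that the center $p$ of $v$ lies on $Q$.

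By inspection, if $p$ is not a base point of $\cP'$, every member meets $Q$ at $p$ with multiplicity at most two. If $p$ is a base point, then $\cP'$ is spanned by a conic smooth at $p$ and a double line, and both the conic and the line are transversal to $Q$ at $p$.

Suppose that $x=0$ is not tangent to $Q$. Then $v(Q)=b$, $v^-(\cP')\leq a$ and $v^+(\cP')\leq2a$, which suffices.

Suppose that it is tangent. At a base point $\omega=3b$, and $v(Q)\leq a$ suffices. At any other point $v^-(\cP')=0$. Also $v^+(\cP')\leq\max(a,2b)$, since a conic of larger weight lies in $\langle x^2,xy\rangle$ and meets $Q$ with multiplicity at least three. Hence $4v(Q)+\omega\leq4\min(a,2b)+\max(a,2b)\leq4a+2b$.
\end{proof}

\subsection{Initial pencils}

\begin{prop}\label{homogeneous}
Let $v$ have weights $(1,0)$, $(1,1)$ or $(2,1)$, and let $\cP\in\Hbar$ consist of forms that are homogeneous of weight $2A(v)$. If $\cP$ is semistable, it is equivalent to $\cT$, $\cK_2$ or some $\cR_{r,s}$. These pencils are polystable.
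\end{prop}

\begin{proof}
For the first two weights we may permute the variables and write $\cP=z^2g\,\cP'$. Here $\cP'$ is a pencil of binary forms of degree $n$ in $x,y$ without common root, and $g$ is a binary form of degree $4-n$. The cubic of Lemma \ref{key} is $C=zq(x,y)$, and $g$ divides $q^2$. A multiple root of $g$ gives a line with $v^-+v^+\geq2+3>4$. So $g$ is reduced and divides $q$, whence $n\geq2$.

Apply Lemma \ref{key}(ii) to the line $z=0$, on which $f$ has degree $n$. It gives $n=2$ or $n=4$. If $n=2$, we may take $g=q=xy$, and we obtain $\cT$. If $n=4$, then $f$ is the quotient map for a Klein four-group in $PGL(2)$. All such groups are conjugate, and we obtain $\cK_2$.

For the weights $(2,1)$, the members of $\cP$ are binary cubics in $xz$ and $y^2$. Write $\cP=g\,\cP'$ as before, with $\cP'$ of degree $n\leq3$ in these two variables. Now $C=yQ$ with $Q\in\langle xz,y^2\rangle$. The divisor $E$ of $v$ has function field $\CC(xz/y^2)$, and $\ord_E\Omega=A(v)-1-v(C)=-1$. So $n\leq2$ by Lemma \ref{key}(ii), and $g$ is nonconstant. If $y^2$ divides $g$, the line $y=0$ destabilizes $\cP$. Otherwise $Q=Q_r$ up to a scalar, and $g=Q_r^{3-n}$. This gives $\cR_{r,s}$, with $s=0$ if $n=1$ and $s\neq0$ if $n=2$. For $r=s=0$ the line $x=0$ destabilizes.

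For polystability we use Luna's criterion. For $\cT$ and $\cK_2$, every line through $(0:0:1)$ has $v^-+v^+\leq3<4$, so the pencil of binary quartics is $SL(2)$-stable. For $\cR_{r,s}$ the centralizer is the diagonal torus. Modulo $\lambda_v$, its two directions are given by the lines $x=0$ and $y=0$, and both have $v^-+v^+\leq3<4$.
\end{proof}

\subsection{Existence of the limits}

\begin{prop}\label{existence}
We have $\cS_s,\cR_{r,s}\in\cD_2$ and $\cT\in\cD_3$. The pencils $\cK_1$ and $\cK_2$ lie in $\Hbar$ but in no $\cD_e$.
\end{prop}

\begin{proof}
The first sentence follows from \eqref{special}. For $\cS_s$ and $\cR_{r,s}$ take $L=y$ and the points $(1:0:0)$, $(0:0:1)$. For $\cT$ take $N=xyz$.

For any choice of double cubic in $\cK_1$ (resp.\ $\cK_2$), the form $\Omega$ has a simple pole along the fixed conic (resp.\ the fixed line), and $f$ has degree four on that curve. By Lemma \ref{key}, neither pencil lies in any $\cD_e$.

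To realize them as limits, we start from a cycle $\Gamma'_0$ of smooth rational curves and a finite map $\varphi_0:\Gamma'_0\to\PP^2$ of degree six. It embeds each component, and its image cycle $B_0$ is one of the following.
\begin{enumerate}
\item $B_0=Q^2L_1L_2$, for a smooth conic $Q$ and general lines $L_1,L_2$. The components map in order to $L_1,Q,L_2,Q$. The two nodes on $L_i$ map to the two points of $L_i\cap Q$.
\item $B_0=z^2L_1L_2L_3L_4$, for distinct lines $L_i$ through $p=(0:0:1)$. The components map in order to $L_1,\{z=0\},L_2,L_3,\{z=0\},L_4$.
\end{enumerate}
Take a smoothing $\Gamma'$ of $\Gamma'_0$ over $\CC[[t]]$. As $H^1(\varphi_0^*\cO(1))=0$, the map extends to a finite map $\varphi$ on $\Gamma'$. For general lifts of the three sections, the image is a sextic $B$ that reduces to $B_0$ and whose generic fiber is irreducible with nine nodes.

Let $\eta$ generate the trivial relative dualizing sheaf $\omega_{\Gamma'}$. The trace map $\varphi_*\omega_{\Gamma'}\to\omega_B\simeq\cO_B(3)$ sends $\eta$ to a cubic form $C$ over $\CC[[t]]$. On the generic fiber $C$ is the adjoint cubic, so $\langle C^2,B\rangle$ is a Halphen pencil there. The reduction $C_0$ has two properties.

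First, the reduced equation of $B_0$ vanishes on $\Gamma'_0$, and the trace is linear over $\cO_B$. So the product of $C_0$ with that equation is divisible by $B_0$. Hence $C_0=QL$ in case (1) and $C_0=zq$ in case (2).

Second, $\varphi$ is an isomorphism over the generic point of each $L_i$. So the residue of $C_0\Omega_0/B_0$ on $L_i$ is the restriction of $\eta$. It is nonzero, and its only poles are simple poles at the images of the two nodes.

In case (1) it follows that $L$ passes through $o=L_1\cap L_2\notin Q$ and differs from $L_1$ and $L_2$. Thus $Q^2\langle L^2,L_1L_2\rangle\in\Hbar$. The last case in the proof of Proposition \ref{noinitial} shows that this pencil is $\cK_1$.

In case (2) it follows that $q$ restricts to each $L_i$ as a nonzero form with a double zero at $p$. So $q$ is a binary form in $x,y$, prime to the $L_i$. Thus $z^2\langle q^2,L_1L_2L_3L_4\rangle\in\Hbar$, and $f$ has degree four on $z=0$. By Lemma \ref{key}(ii) this pencil is $\cK_2$.
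\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
Part (i) is Propositions \ref{noinitial} and \ref{stable}. In (ii) we have $\cP_0=\init_v\cP\in\Hbar$ with $v^-(\cP)\geq2A(v)$, so $\cP$ is not stable. If $v^+(\cP)>2A(v)$, both $\cP$ and $\cP_0$ are unstable, so $\cP_0$ is not in the list. Otherwise Propositions \ref{hm} and \ref{homogeneous} apply. The last sentence of the theorem follows from Proposition \ref{existence}.
\end{proof}

\section{The GIT quotient}\label{quot}

It remains to find the closed orbits among the strictly semistable admissible pencils.

\begin{prop}\label{closed}
Up to projective equivalence, the admissible pencils that are polystable and not stable are the eight pencils of Table \ref{eight}.
\end{prop}

\begin{proof}
Let $\cP$ be such a pencil. Since its orbit is closed, we may assume $\cP=\init_v\cP$ for a linear $v$ giving equality in Proposition \ref{hm}. By \eqref{crepant} and \eqref{weight}, $v^+(\cP)-v^-(\cP)=4\alpha(v)>0$. The double cubic of $\cP$ is unique, hence homogeneous. So $\cP=\langle C^2,B\rangle$ with $C^2$ and $B$ homogeneous of different weights. Replacing $\lambda_v$ by its inverse if necessary, we have $v(C^2)<v(B)$.

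Then $v$ is critical for the fiber of $B$. As $\cP$ is semistable, Lemma \ref{suff} and Proposition \ref{heavy} show that this fiber has type $III^*$ and that $v$ is the order along its trivalent component. The weights are $(1,0)$ or $(k,1)$, and \eqref{crepant} gives
\[
v(C)=A(v)-1,\qquad v(B)=2A(v)+2.
\]
Choose Laurent monomials $u,w$ of weights $0,1$ that generate $\CC(\PP^2)$. Then $f=w^4g(u)$, and the general fiber is a cyclic cover of degree four of the $u$-line. By the Hurwitz formula it is connected of genus one exactly when
\begin{equation}\label{branch}
g\text{ has odd order at exactly two points, and order }2\bmod 4\text{ at exactly one.}
\end{equation}

\emph{Weights $(1,0)$.} Here $C=c(y,z)$ and $B=x^4q(y,z)$. The cubic $c$ is reduced, since a multiple root would give a quadruple point. By \eqref{branch}, $q$ vanishes at two of its roots. This is the first row.

\emph{Weights $(1,1)$.} We may take $C=xz^2$, and $B$ is a binary sextic in $x,y$. By simplicity, $x^2\nmid B$ and the roots of $B$ have multiplicity at most three. So $x=0$ and all roots of $B$ are branch points. By \eqref{branch} there are exactly two roots other than $x=0$, with multiplicities $(3,3)$ or $(3,2)$. These are the next two rows.

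\emph{Weights $(k,1)$ with $k\geq2$.} Every sextic monomial of weight $2k+4$ is divisible by $x^2$, so $x\nmid C$. As $C$ has weight $k$, it contains $y^kz^{3-k}$, and $k\leq3$. Then $B$ has multiplicity at least four at $(0:0:1)$, so $C$ must be smooth there. After rescaling, $C=xz^2+y^kz^{3-k}$. With $w=y/z$ and $u=xz^{k-1}/y^k$ we have
\[
B=x^2y^4q(u),\qquad \deg q\leq4-k,\qquad g=\frac{u^2q(u)}{(u+1)^2}.
\]
View $q$ as a binary quadratic form. At each of $0,-1,\infty$ that is not a root of $q$, the order of $g$ is $2$ modulo $4$. By \eqref{branch}, $q$ vanishes at two of these points. So up to a scalar $q$ is $u$, $u+1$ or $u(u+1)$, the last only for $k=2$. These are the remaining five rows.

Conversely, each row satisfies \eqref{branch} and has only rational fixed components. All members other than $C^2$ and $B$ are equivalent to $C^2+B$ under $\lambda_v$. By Lemma \ref{fixed} their singular points are fixed by $\lambda_v$, and the local equations there give the last column of the table. So the eight pencils are admissible and pairwise inequivalent. They are not stable, since $v(BC^2)=4A(v)$.

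Finally we apply Luna's criterion. For a one-parameter subgroup commuting with $\lambda_v$, the weight of $\cP$ is that of the form $BC^2$. In the first three rows, $BC^2$ is the fourth power of one variable times a binary octic in the other two. The roots of this octic have multiplicity at most three, so it is $SL(2)$-stable. In the other rows the centralizer is the diagonal torus, and the exponents of $BC^2$ lie on a line through $(4,4,4)$. The exponent of $y$ takes values on both sides of $4$, so the torus orbit is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m3}]
By Proposition \ref{severi}, $\Hbar$ is irreducible of dimension $17$. It has stable points, so $\Mbar$ is irreducible of dimension nine. The points of $\Mbar$ correspond to the polystable orbits in $\Hbar$.

By Theorem \ref{m2} and Propositions \ref{homogeneous} and \ref{closed}, the polystable orbits that are not stable are those listed in (ii). Rescaling $y$ identifies $\cR_{r,s}$ with $\cR_{cr,c^2s}$, so these pencils form the image of a morphism $\PP(1,2)\to\Mbar$. The morphism is nonconstant, because the general member is reduced exactly when $s\neq0$. The pencils $\cT$ and $\cK_2$ are distinguished from each other and from the $\cR_{r,s}$ by their fixed parts, and none of these is admissible. This proves (ii).

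The pencils in Table \ref{eight} are of Jacobian type by Proposition \ref{structure}. So a polystable pencil in $\Hbar$ that is not a stable Halphen pencil is either of Jacobian type or one of those displayed in Theorem \ref{m2}. By Propositions \ref{divisors} and \ref{existence}, it lies in some $\cD_e$ unless it is $\cK_1$ or $\cK_2$. Each $\cD_e$ is closed and invariant, so the image of its semistable locus is closed in $\Mbar$ and consists of the polystable orbits contained in $\cD_e$. By the same two propositions, these images are four distinct irreducible divisors containing no Halphen pencil and neither $\cK_1$ nor $\cK_2$. This proves (i).
\end{proof}

\end{document}
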